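\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\def\ot{\otimes}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\ii{\mathbf i}

\begin{document}

\title{Discrete quantum groups acting on connected manifolds}
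\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Goswami, a compact quantum group acting faithfully and smoothly on a compact connected manifold is an ordinary group. Goswami and Samadder asked whether the same holds for discrete quantum groups. We show that it fails on every compact manifold of positive dimension. Each such manifold carries faithful smooth actions of the duals of all compact connected Lie groups, of the Drinfeld--Jimbo deformations $K_q$, and of the free unitary quantum groups $U_n^+$, $n\geqslant 3$. The dual of $SU_q(2)$, which is not of Kac type, acts faithfully and real analytically on the circle. For $n\geqslant 3$ the dual of $O_n^+$ has a faithful, real analytic, minimal and volume preserving action on $SO(n)$. In the opposite direction, we prove that rigidity does hold for linear actions, on every compact connected manifold. We also determine the compact Lie groups whose duals act faithfully and smoothly on some compact connected manifold.
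\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A classical space may have more symmetries than any group can record. The first example is due to S.~Wang~\cite{Wang98}, who showed that a finite set with at least four points carries a faithful action of a compact quantum group which is not a group. Such quantum groups are called \textit{genuine}. Genuine quantum symmetries have since been found for many graphs and other discrete structures, finite and infinite (see e.g.~\cite{Voigt}).

Connected spaces are much more rigid. H.~Huang~\cite{Huang13} constructed faithful actions of genuine compact quantum groups on connected compact spaces, but his spaces are not manifolds. D.~Goswami and S.~Joardar~\cite{GJ} proved that a compact connected Riemannian manifold has no genuine quantum isometries. Goswami~\cite{Goswami} then removed the metric from the statement: a compact quantum group acting faithfully and smoothly on a compact connected manifold is a group. There is also a restriction which does not depend on connectedness, namely that a compact quantum group acting faithfully on a classical compact space is of Kac type~\cite{Huang16}.

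Less is known when the quantum group is not compact. Goswami and S.~Roy~\cite{GR} used bicrossed products to obtain faithful actions of genuine locally compact quantum groups on noncompact spaces. For discrete quantum groups, Goswami and S.~Samadder~\cite[Introduction]{GS} raised the following question: \textit{can a genuine discrete quantum group act faithfully on a compact connected smooth manifold, or does the rigidity theorem remain true?} They proved rigidity for those actions on the unit circle which preserve the span of the coordinate functions $z$ and $\bar z$.

The purpose of this paper is to answer their question. Rigidity fails, and it fails on every manifold. In Theorem~\ref{TheoremEveryManifold} we show that the duals of all compact connected Lie groups, of the Drinfeld--Jimbo deformations $K_q$, and of the free unitary quantum groups $U_n^+$, $n\geqslant 3$, act faithfully and smoothly on any compact manifold of positive dimension. Since $K_q$ is not of Kac type, Huang's restriction disappears as well. The basic non-Kac example is a real analytic action of the dual of $SU_q(2)$ on the circle by $q$-difference operators (Example~\ref{ExampleCircle}).

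The actions of Theorem~\ref{TheoremEveryManifold} are assembled from pieces with disjoint supports, so one might hope to save rigidity by assuming analyticity, minimality or the existence of an invariant volume. Theorem~\ref{TheoremFreeOrthogonal} shows that these three assumptions together are not enough. For every $n\geqslant 3$ the dual of the free orthogonal quantum group $O_n^+$ has a faithful action on $SO(n)$ which satisfies all of them.

The assumption that does imply rigidity is linearity. In Theorem~\ref{TheoremLinear} we prove that a discrete quantum group acting faithfully on a compact connected manifold is a group, provided that the coordinates of some embedding into $\RR^N$ lie in a finite dimensional invariant space of smooth functions. This extends the theorem of Goswami and Samadder to all manifolds and all embeddings, and no assumption of Kac type is needed. Finally, Theorem~\ref{TheoremLie} states that the dual of a compact Lie group $K$ acts faithfully and smoothly on some compact connected manifold if and only if an abelian subgroup of $K$ meets every connected component of $K$.

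All the proofs rest on one description of an action. Each representation gives a graph on the manifold, together with an orthogonal decomposition of the representation space indexed by the edges leaving each point. For a single orbit, this is close to the description of module categories over $SU_q(2)$ by graphs, due to Etingof and Ostrik~\cite{EO} and to De Commer and Yamashita~\cite{DCY}. Our task is to make the decompositions vary smoothly over the manifold while keeping the action faithful.

The paper is divided into four further sections. Section~\ref{SectionActions} gives this description and a criterion for faithfulness. Section~\ref{SectionLines} contains the analytic actions of the duals of $SU_q(2)$ and $O_n^+$. In Section~\ref{SectionEvery} we pass to arbitrary manifolds. Section~\ref{SectionObstructions} deals with linear actions and with duals of compact Lie groups.

We use the following conventions. A \textit{manifold} is a compact smooth manifold without boundary and of positive dimension. For the general theory of compact quantum groups we refer to~\cite{NT}. The Hopf $*$-algebra of a compact quantum group $G$ is denoted by $\Pol(G)$, its counit by $\varepsilon$ and its antipode by $S$. A \textit{representation} of $G$ is a finite dimensional unitary corepresentation $U=(u_{ij})$ of $\Pol(G)$ on a Hilbert space $H_U$, and $U\ot W=(u_{ij}w_{kl})$. We write $\Mor(U,W)$ for the space of intertwiners and $\Fix(U)$ for the space of invariant vectors.

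Every discrete quantum group is the dual $\widehat G$ of a compact quantum group $G$. The von Neumann algebra $\ell^\infty(\widehat G)$ is the bounded product of the algebras $B(H_U)$ over the classes of irreducible representations, and $\widehat G$ is a group exactly when $\ell^\infty(\widehat G)$ is commutative. Quantum subgroups of $\widehat G$ correspond to Hopf $*$-subalgebras of $\Pol(G)$, and closed quantum subgroups of $G$ to Hopf $*$-quotients of $\Pol(G)$.

\section{Actions, their orbits, and faithfulness}\label{SectionActions}

\subsection{Actions and orbits}

Let $G$ be a compact quantum group and let $M$ be a compact Hausdorff space.

\begin{definition}\label{DefinitionAction}
An \textit{action} of $\widehat G$ on $M$ is a unital left $\Pol(G)$-module structure on $C(M)$ such that
\begin{equation}\label{EqAction}
h(ff')=(h_{(1)}f)(h_{(2)}f'),\qquad h1=\varepsilon(h)1,\qquad (hf)^*=S(h)^*f^*
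\end{equation}
for all $h\in\Pol(G)$ and $f,f'\in C(M)$. An action on a manifold is \textit{smooth} (resp. \textit{real analytic}) if it preserves the space of smooth (resp. real analytic) functions. A finite Borel measure $\mu$ is \textit{invariant} if $\int hf\,d\mu=\varepsilon(h)\int f\,d\mu$ for all $h$ and $f$.
\end{definition}

It is enough to verify each of these conditions for $h$ in a subcoalgebra which generates $\Pol(G)$ as an algebra. If $\Pol(G)$ is a group algebra $\CC\Lambda$, then a smooth action is an action of $\Lambda$ by diffeomorphisms.

Given an action and a representation $U$, put $\alpha_U(f):=(u_{ij}f)_{i,j}$. Since $S(u_{ij})=u_{ji}^*$, the conditions~\eqref{EqAction} say that every $\alpha_U\colon C(M)\to C(M,B(H_U))$ is a unital $*$-homomorphism.

\begin{remark}
For irreducible $U$ the maps $\alpha_U$ are the components of a homomorphism $\alpha$ from $C(M)$ to the multiplier algebra of $C(M)\ot c_0(\widehat G)$. The module axiom is the coassociativity of $\alpha$, and the identity $\sum_k u_{ik}S(u_{kj})f=\delta_{ij}f$ gives the Podle\'s density condition. Thus Definition~\ref{DefinitionAction} is the usual notion of a coaction of $c_0(\widehat G)$ on $C(M)$.
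\end{remark}

For $x\in M$ the map $f\mapsto\alpha_U(f)(x)$ is a finite dimensional $*$-representation of $C(M)$. Hence
$$\alpha_U(f)(x)=\sum_{y\in M}f(y)\,p_U(x,y)$$
for uniquely determined, mutually orthogonal projections $p_U(x,y)$ with $\sum_y p_U(x,y)=1$. We denote the range of $p_U(x,y)$ by $X_U(x,y)$. The module axiom implies
\begin{equation}\label{EqTensor}
p_{U\ot W}(x,z)=\sum_{y\in M}p_U(x,y)\ot p_W(y,z).
\end{equation}

\begin{lemma}\label{LemmaConjugate}
Let $\bar U$ be a conjugate of a representation $U$. There is an antilinear bijection $j\colon H_U\to H_{\bar U}$ such that $jX_U(x,y)=X_{\bar U}(y,x)$ for all $x,y\in M$. Consequently, $H_U$ has a second inner product $\langle\cdot,\cdot\rangle'$ such that, for every $y\in M$, we have a $\langle\cdot,\cdot\rangle'$-orthogonal decomposition $H_U=\bigoplus_x X_U(x,y)$.
\end{lemma}
\begin{proof}
Let $R\in\Fix(U\ot\bar U)$ and $\bar R\in\Fix(\bar U\ot U)$ solve the conjugate equations. These equations say that the antilinear maps $j(v):=(v^*\ot\id)R$ and $\bar\jmath(w):=(w^*\ot\id)\bar R$ are mutually inverse.

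As $R$ is invariant, $\alpha_{U\ot\bar U}(f)(x)R=f(x)R$. By~\eqref{EqTensor}, $R$ lies in $\bigoplus_y X_U(x,y)\ot X_{\bar U}(y,x)$ for every $x$. The first tensor factors are mutually orthogonal, so $jX_U(x,y)\subseteq X_{\bar U}(y,x)$. The same argument for $\bar R$ gives the reverse inclusion. Now put $\langle v,w\rangle':=\langle jw,jv\rangle$.
\end{proof}

Write $x\sim y$ if $p_U(x,y)\neq 0$ for some $U$. By~\eqref{EqTensor} and Lemma~\ref{LemmaConjugate} this is an equivalence relation. Its classes are the \textit{orbits} of the action. The action is \textit{minimal} if every orbit is dense.

\subsection{Faithful actions}

For $f\in C(M)$ and $x\in M$ the operators $\alpha_U(f)(x)$ form an element $\alpha(f)(x)$ of $\ell^\infty(\widehat G)$.

\begin{definition}
An action is \textit{faithful} if the elements $\alpha(f)(x)$ generate $\ell^\infty(\widehat G)$ as a von Neumann algebra.
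\end{definition}

By the Kaplansky density theorem, it is equivalent to ask that they generate a strictly dense subalgebra of the multiplier algebra of $c_0(\widehat G)$. For groups this is the usual notion of faithfulness.

Let $\Mor_\alpha(U,W)$ be the space of linear maps $T\colon H_U\to H_W$ such that $Tp_U(x,y)=p_W(x,y)T$ for all $x,y\in M$, and let
$$\Fix_\alpha(U):=\bigcap_{x\in M}X_U(x,x).$$
We always have $\Mor(U,W)\subseteq\Mor_\alpha(U,W)$ and $\Fix(U)\subseteq\Fix_\alpha(U)$.

\begin{lemma}\label{LemmaFaithful}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item the action is faithful;
\item $\Mor_\alpha(U,W)=\Mor(U,W)$ for all representations $U$ and $W$;
\item $\Fix_\alpha(U)=\Fix(U)$ for all representations $U$.
\end{enumerate}
It suffices to verify (iii) on a family of representations in which every irreducible representation occurs as a summand.
\end{lemma}
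\begin{proof}
All the spaces involved are compatible with direct sums, which gives the last assertion. Let $\ell^\infty(\widehat G)$ act on the direct sum of the irreducible spaces $H_U$. A bounded operator commutes with all $\alpha(f)(x)$ if and only if its blocks lie in the spaces $\Mor_\alpha(U,W)$. It commutes with $\ell^\infty(\widehat G)$ if and only if they lie in the spaces $\Mor(U,W)$. Thus (i) and (ii) are equivalent by the bicommutant theorem.

Condition (iii) is a special case of (ii). Assume (iii), let $T\in\Mor_\alpha(U,W)$, and take $R$ as in the proof of Lemma~\ref{LemmaConjugate}. By~\eqref{EqTensor}, $T\ot\id$ belongs to $\Mor_\alpha(U\ot\bar U,W\ot\bar U)$. Hence $(T\ot\id)R\in\Fix_\alpha(W\ot\bar U)=\Fix(W\ot\bar U)$, and $T$ is an intertwiner by Frobenius reciprocity.
\end{proof}

The next lemma is a form of the Hopf image construction of~\cite{BB}.

\begin{lemma}\label{LemmaImage}
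Every action of $\widehat G$ factors through a faithful action of $\widehat{G'}$ for some closed quantum subgroup $G'$ of $G$. The intertwiners between the restrictions of $U$ and $W$ to $G'$ are the elements of $\Mor_\alpha(U,W)$.
\end{lemma}
\begin{proof}
The spaces $\Mor_\alpha(U,W)$ contain the intertwiners and are closed under composition and adjoints. By~\eqref{EqTensor} they are closed under tensor products. By Woronowicz's Tannaka--Krein theorem~\cite{Woronowicz}, the relations $(T\ot 1)U=W(T\ot 1)$, $T\in\Mor_\alpha(U,W)$, define a quotient $\Pol(G')$ of $\Pol(G)$ with exactly these intertwiners. The operators on $C(M)$ satisfy these relations, so $\widehat{G'}$ acts. The action is faithful by Lemma~\ref{LemmaFaithful}.
\end{proof}

Following~\cite{BCV}, we say that $G$ is \textit{topologically generated} by closed quantum subgroups $G_1,\ldots,G_r$ if, in every representation of $G$, a vector invariant under all $G_k$ is invariant under $G$. We will use the following known result.

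\begin{theorem}[Chirvasitu~\cite{Chirvasitu}]\label{TheoremChirvasitu}
Let $n\geqslant 3$. Then $O_n^+$ is topologically generated by $O(n)$ and the dual of the free product $\ZZ_2^{*n}$. Likewise, $U_n^+$ is topologically generated by $U(n)$ and the dual of the free group $\ZZ^{*n}$. In both cases the group dual is the diagonal quantum subgroup, given by $u_{ij}\mapsto\delta_{ij}s_i$, where $s_1,\ldots,s_n$ are the generators of the free factors.
\end{theorem}

\section{Actions defined by fields of lines}\label{SectionLines}

\subsection{The general construction}

In this section $G$ is either $O_n^+$ or $SU_q(2)$, $0<q<1$. In the first case we put $\xi:=\sum_{i=1}^n e_i\ot e_i$. In the second case we put $n:=2$ and $\xi:=e_1\ot e_2-q\,e_2\ot e_1$. In both cases $\Pol(G)$ is the unital algebra generated by the entries of the fundamental representation $u=(u_{jk})$ subject to the relations
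\begin{equation}\label{EqRelations}
(u\ot u)\xi=\xi,\qquad \xi^t(u\ot u)=\xi^t,
\end{equation}
see~\cite{DVL,Wang95}. Every irreducible representation occurs in some $u^{\ot m}$.

Let $\sigma_1,\ldots,\sigma_n$ be homeomorphisms of $M$, and let $L_1(x),\ldots,L_n(x)$ be mutually orthogonal lines in $\CC^n$ depending continuously on $x\in M$. For a word $\ii=(i_1,\ldots,i_m)$ put $\sigma_\ii:=\sigma_{i_m}\cdots\sigma_{i_1}$ and
$$L_\ii(x):=L_{i_1}(x)\ot L_{i_2}(\sigma_{i_1}x)\ot\dots\ot L_{i_m}(\sigma_{i_{m-1}}\cdots\sigma_{i_1}x).$$
For fixed $x$ and $m$ these lines form an orthogonal decomposition of $(\CC^n)^{\ot m}$. Let $P_\ii(x)$ be the orthogonal projection onto $L_\ii(x)$.

\begin{lemma}\label{LemmaLines}
Suppose that for every $x\in M$ the vector $\xi$ lies in the sum of those lines $L_{(i,j)}(x)$ for which $\sigma_j\sigma_ix=x$. Then there is an action of $\widehat G$ on $M$ such that
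\begin{equation}\label{EqPaths}
\alpha_{u^{\ot m}}(f)(x)=\sum_{\ii\in\{1,\ldots,n\}^m}f(\sigma_\ii x)\,P_\ii(x)\qquad\text{for all }m\geqslant 1.
\end{equation}
It is smooth (resp. real analytic) if all $\sigma_i$ and $L_i$ are.
\end{lemma}
\begin{proof}
Define operators $u_{jk}$ on $C(M)$ by~\eqref{EqPaths} with $m=1$. By induction on $m$, the matrix with entries $(u_{j_1k_1}\cdots u_{j_mk_m}f)(x)$ is the right hand side of~\eqref{EqPaths}. For $m=2$ this matrix multiplies $\xi$ by $f(x)$, by the hypothesis. This is the first relation in~\eqref{EqRelations}. Replacing $f$ by $f^*$ and taking adjoints gives the second one. Thus $C(M)$ is a $\Pol(G)$-module. Since $\alpha_u$ is a unital $*$-homomorphism, \eqref{EqAction} holds for the generators $u_{jk}$, and hence for all $h$. Smoothness and analyticity are also checked on the generators.
\end{proof}

\subsection{The dual of $SU_q(2)$}

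We identify a point of the real projective line $\mathbb P^1(\RR)$ with the corresponding complex line in $\CC^2$.

\begin{proposition}\label{PropositionSUq}
Let $\sigma$ be a homeomorphism of $M$ and let $L\colon M\to\mathbb P^1(\RR)$ be a continuous map such that $L(\sigma x)=\diag(1,q)L(x)$ for all $x$. Then
$$\sigma_1:=\sigma,\qquad\sigma_2:=\sigma^{-1},\qquad L_1:=L,\qquad L_2:=L^\perp$$
define an action of $\widehat{SU_q(2)}$ on $M$. If $L$ takes infinitely many values, the action is faithful.
\end{proposition}
\begin{proof}
Let $L(x)$ be spanned by the real unit vector $(c,s)$. Then
$$\xi=(c,s)\ot(-qs,c)-(-s,c)\ot(qc,s).$$
The vector $(-qs,c)$ spans $L_2(\sigma x)$, and the vector $(qc,s)$ spans $L_1(\sigma^{-1}x)$. Hence $\xi\in L_{(1,2)}(x)+L_{(2,1)}(x)$ and Lemma~\ref{LemmaLines} applies.

The nontrivial irreducible representations of $SU_q(2)$ act on the spaces $H_m\subseteq(\CC^2)^{\ot m}$, $m\geqslant 1$, where $H_m$ is the common kernel of the contractions of two adjacent factors with $\xi^t$. We have $\dim H_m=m+1$. For $t\in\RR$ put
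$$\eta(t):=(1,t)\ot(1,qt)\ot\dots\ot(1,q^{m-1}t).$$
Since $\xi^t$ vanishes on $(1,q^kt)\ot(1,q^{k+1}t)$, we have $\eta(t)\in H_m$. The coefficients of $1,t,\ldots,t^m$ in $\eta(t)$ are nonzero and mutually orthogonal. Therefore any infinite set of values of $t$ gives a spanning set of $H_m$.

Suppose that $L(x)$ is spanned by $(1,t)$ with $t\ne0$. Then $\eta(t)$ spans $L_{(1,\ldots,1)}(x)$. Moreover $\sigma^mx\neq x$, because $L(\sigma^mx)\neq L(x)$. By~\eqref{EqPaths}, $\eta(t)$ is orthogonal to $\Fix_\alpha(u^{\ot m})$. If $L$ takes infinitely many values, it follows that $H_m\cap\Fix_\alpha(u^{\ot m})=0$, and Lemma~\ref{LemmaFaithful} shows that the action is faithful.
\end{proof}

\begin{example}\label{ExampleCircle}
Let $M$ be the circle $\mathbb P^1(\RR)=\RR\cup\{\infty\}$, let $\sigma(t)=qt$, and let $L$ be the identity map. We obtain a faithful real analytic action of $\widehat{SU_q(2)}$ on the circle:
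$$\alpha_u(f)(t)=\frac{f(qt)}{1+t^2}\begin{pmatrix}1&t\\ t&t^2\end{pmatrix}+\frac{f(q^{-1}t)}{1+t^2}\begin{pmatrix}t^2&-t\\ -t&1\end{pmatrix}.$$
\end{example}

\begin{remark}
Product vectors with a shifted parameter, such as $\eta(t)$, go back to Baxter~\cite{Baxter}. For $SU_q(2)$ they are related to the eigenvectors of Koornwinder's twisted primitive elements~\cite{Koornwinder}. In Example~\ref{ExampleCircle} the parameter is the point on which the quantum group acts.
\end{remark}

\subsection{The dual of $O_n^+$}

Let $n\geqslant 3$. Denote by $\mathcal P$ the set of tuples $a=(a_1,\ldots,a_n)$ of unit vectors in $\RR^n$ with $a_i\perp e_i$. It is a product of spheres of dimension $n-2$, hence a connected real analytic manifold. For $a\in\mathcal P$ put
$$h_i:=1-2e_ie_i^t-2a_ia_i^t\in SO(n).$$
Then $h_i^2=1$ and $h_ie_i=-e_i$. Let $\pi_a\colon\ZZ_2^{*n}\to SO(n)$ be the homomorphism with $\pi_a(s_i)=h_i$.

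A nonzero real analytic function on $\mathcal P$ vanishes only on a null set. Applying this to minors, we obtain the following principle. Suppose that a system of homogeneous linear equations in finitely many unknowns depends analytically on $a$, and fix a point of $\mathcal P$. Then for almost all $a$ the dimension of the solution space is at most its dimension at that point.

\begin{lemma}\label{LemmaGeneric}
For almost all $a\in\mathcal P$ the homomorphism $\pi_a$ is injective and has dense image.
\end{lemma}
\begin{proof}
Let $w=s_{i_1}\cdots s_{i_m}$, where $m\geqslant 1$ and $i_k\neq i_{k+1}$. For the first assertion it suffices to show that $\pi_a(w)\neq 1$ for some $a$. Suppose the contrary. Clearing denominators, we get
$$\prod_{k=1}^m\Bigl((b_{i_k}^tb_{i_k})(1-2e_{i_k}e_{i_k}^t)-2b_{i_k}b_{i_k}^t\Bigr)=\prod_{k=1}^m(b_{i_k}^tb_{i_k})\cdot 1$$
for all real, and hence for all complex, vectors $b_i$ with $e_i^tb_i=0$. Choose pairwise nonproportional vectors $b_1,\ldots,b_n\in\CC^3\subseteq\CC^n$ with $b_i^tb_i=0$, beginning with
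$$b_1=(0,1,\sqrt{-1}),\qquad b_2=(1,0,\sqrt{-1}),\qquad b_3=(1,\sqrt{-1},0).$$
They satisfy $e_i^tb_i=0$. Since $\CC^3$ contains no isotropic plane, $b_i^tb_j\neq 0$ for $i\neq j$. The left hand side is then a nonzero multiple of $b_{i_1}b_{i_m}^t$ and the right hand side is zero, a contradiction.

By the Peter--Weyl theorem, a subgroup of $SO(n)$ is dense if and only if it fixes no nonzero vector in any of the countably many nontrivial irreducible representations. By the principle above, it is therefore enough to find one $a$ for which the image is dense. Take $a_i=e_1$ for $i\geqslant 3$, $a_2=(e_1+e_3)/\sqrt2$ and $a_1=(0,c_2,\ldots,c_n)$, where $c_2\neq0$ and the angles $\theta_i:=\arccos(1-2c_i^2)$, $i\geqslant 3$, are irrational multiples of $\pi$. Let $\mathfrak g\subseteq\mathfrak{so}(n)=\Lambda^2\RR^n$ be the Lie algebra of the closure of the image.

For $i\geqslant 3$ the element $h_1(h_ih_1h_i)$ is the product of the reflections along $a_1$ and along $h_ia_1=a_1-2c_ie_i$. It rotates the plane spanned by $a_1$ and $e_i$ through the angle $2\theta_i$, so $a_1\wedge e_i\in\mathfrak g$. The vectors $a_1,e_3,\ldots,e_n$ span $e_1^\perp$. Hence $\mathfrak g$ contains $a_1\wedge e_1^\perp$, which generates $\mathfrak{so}(e_1^\perp)$. Since $h_2e_1=-e_3$, it also contains $\mathfrak{so}(e_3^\perp)$. These two subalgebras generate $\mathfrak{so}(n)$.
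\end{proof}

\begin{theorem}\label{TheoremFreeOrthogonal}
Let $n\geqslant 3$. For every $a\in\mathcal P$ the formula
$$\alpha_u(f)(g)=g\,\diag\bigl(f(gh_1),\ldots,f(gh_n)\bigr)\,g^{-1},\qquad g\in SO(n),$$
defines a real analytic action of $\widehat{O_n^+}$ on $SO(n)$ for which the Haar measure is invariant. For almost all $a$ this action is minimal and faithful.
\end{theorem}
\begin{proof}
Put $\sigma_i(g):=gh_i$ and $L_i(g):=\CC ge_i$. Then $\sigma_i^2=\id$ and $L_i(\sigma_ig)=L_i(g)$. Thus $\xi=\sum_i ge_i\ot ge_i$ lies in $\sum_iL_{(i,i)}(g)$, and Lemma~\ref{LemmaLines} gives the action. The Haar measure is invariant because
$$\int\alpha_u(f)(g)\,dg=\sum_i\int f(gh_i)P_i(gh_i)\,dg=\int f(g)\sum_iP_i(g)\,dg=\int f(g)\,dg\cdot 1.$$
By~\eqref{EqPaths}, the orbit of $g$ is $g\,\pi_a(\ZZ_2^{*n})$. Lemma~\ref{LemmaGeneric} shows that the action is minimal for almost all $a$.

For $m\geqslant 1$ let $N_m(a)\subseteq(\CC^n)^{\ot m}$ be the orthogonal complement of the set of vectors
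\begin{equation}\label{EqPathVectors}
ge_{i_1}\ot gh_{i_1}e_{i_2}\ot\dots\ot gh_{i_1}\cdots h_{i_{m-1}}e_{i_m},
\end{equation}
where $g\in SO(n)$ and $s_{i_1}\cdots s_{i_m}\neq 1$ in $\ZZ_2^{*n}$. If $\pi_a$ is injective, then $N_m(a)=\Fix_\alpha(u^{\ot m})$ by~\eqref{EqPaths}. The equations defining $N_m(a)$ depend analytically on $a$, so we may estimate its dimension at any convenient point.

Choose $a^0\in\mathcal P$ consisting of standard basis vectors. Then all $h_i$ are diagonal, and the vector~\eqref{EqPathVectors} is $\pm g^{\ot m}(e_{i_1}\ot\dots\ot e_{i_m})$. Let $\zeta\in N_m(a^0)$. For every $g\in SO(n)$ the vector $(g^{-1})^{\ot m}\zeta$ is a linear combination of basis tensors with $s_{i_1}\cdots s_{i_m}=1$. For $g=1$ this says that $\zeta$ is invariant under the dual of $\ZZ_2^{*n}$. Moreover, each letter occurs an even number of times in such a word. Hence $\zeta$ is fixed by the reflection along $ge_1$ for every $g$, and therefore by $O(n)$. Theorem~\ref{TheoremChirvasitu} gives $N_m(a^0)\subseteq\Fix(u^{\ot m})$.

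Consequently, for almost all $a$ and all $m$,
$$\dim\Fix_\alpha(u^{\ot m})=\dim N_m(a)\leqslant\dim N_m(a^0)\leqslant\dim\Fix(u^{\ot m}).$$
By Lemma~\ref{LemmaFaithful} the action is faithful.
\end{proof}

\begin{remark}
Since every orbit is dense and the functions $\alpha_U(f)$ are continuous, the elements $\alpha(f)(x)$ with $x$ in a single orbit already generate $\ell^\infty(\widehat{O_n^+})$. In particular, there is no orbit on which the action factors through a group.
\end{remark}

\section{Actions on arbitrary manifolds}\label{SectionEvery}

\subsection{Actions with small support}

Let $M$ be a manifold of dimension $d$.

\begin{definition}
An action on $M$ is \textit{supported in} an open set $O\subseteq M$ if every point outside $O$ is an orbit.
\end{definition}

For such an action, $(hf)(x)=\varepsilon(h)f(x)$ if $x\notin O$. If $x\in O$, then $(hf)(x)$ depends only on the restriction of $f$ to $O$.

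\begin{lemma}\label{LemmaSmall}
Let $G$ be either $SU_q(2)$, $0<q<1$, or the dual of a free group of finite rank. Then for every nonempty open set $O\subseteq M$ there is a faithful smooth action of $\widehat G$ on $M$ supported in $O$.
\end{lemma}
\begin{proof}
Identify an open subset of $O$ with $\RR^d$. The group of compactly supported diffeomorphisms of $\RR^d$ contains free groups of every finite rank~\cite{Grabowski}, which settles the second case.

For the first case, consider the diffeomorphism
$$s\colon(0,1)\to\RR,\qquad s(r):=e^{1/(1-r)}-e^{1/r}.$$
The function $1/s'$ vanishes with all its derivatives at $0$ and at $1$. The same is true of $e^{s}$ at $0$ and of $e^{-s}$ at $1$. Put $r:=|x|-1$ on $\RR^d$. The radial vector field $s'(r)^{-1}\partial/\partial r$ on the shell $0<r<1$ extends by zero to a smooth vector field on $M$. Let $\sigma$ be its flow at time $\log q$. On the shell, $\sigma$ multiplies $e^{s(r)}$ by $q$.

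Let $L(x)$ be the line spanned by $(1,0)$ if $r\leqslant0$, by $(1,e^{s(r)})$ if $0<r<1$, and by $(0,1)$ at all other points of $M$. Then $L$ is smooth, takes infinitely many values and satisfies $L(\sigma x)=\diag(1,q)L(x)$. Proposition~\ref{PropositionSUq} gives a faithful smooth action. It is supported in the shell, since $\sigma$ is the identity elsewhere.
\end{proof}

\begin{proposition}\label{PropositionGluing}
Let $G$ be topologically generated by closed quantum subgroups $G_1,\ldots,G_r$. Suppose that each $\widehat{G_k}$ has a faithful smooth action on $M$ supported in $O_k$, where the open sets $O_k$ are disjoint. Then $\widehat G$ has a faithful smooth action on $M$ supported in $O_1\cup\dots\cup O_r$.
\end{proposition}
\begin{proof}
Composing with the quotient map $\Pol(G)\to\Pol(G_k)$, we regard the $k$th action as an action $(h,f)\mapsto h\cdot_kf$ of $\widehat G$. Put
$$hf:=\varepsilon(h)f+\sum_{k=1}^r\bigl(h\cdot_kf-\varepsilon(h)f\bigr).$$
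This function is continuous, and it is smooth if $f$ is. It equals $h\cdot_kf$ on $O_k$ and $\varepsilon(h)f$ outside $\bigcup_kO_k$. Since the values of $h\cdot_kf$ on $O_k$ depend only on $f|_{O_k}$, the module axioms and~\eqref{EqAction} hold on each of these $r+1$ sets. So we have a smooth action with the required support.

A vector in $\Fix_\alpha(U)$ belongs to the corresponding space for each of the $r$ given actions. By Lemma~\ref{LemmaFaithful} it is invariant under every $G_k$, and hence under $G$. By the same lemma the new action is faithful.
\end{proof}

\subsection{Existence of genuine quantum symmetries}

We can now show that no manifold is rigid.

\begin{theorem}\label{TheoremEveryManifold}
Let $G$ be one of the following compact quantum groups:
\begin{enumerate}[(i)]
\item a compact connected Lie group;
\item the Drinfeld--Jimbo deformation $K_q$, $0<q<1$, of a compact connected simply connected Lie group $K$;
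\item the free unitary quantum group $U_n^+$, $n\geqslant 3$.
\end{enumerate}
Then $\widehat G$ has a faithful smooth action on every manifold $M$. The action can be chosen to be supported in any given nonempty open subset of $M$.
\end{theorem}
\begin{proof}
By Lemma~\ref{LemmaSmall} and Proposition~\ref{PropositionGluing}, it suffices to show that $G$ is topologically generated by finitely many closed quantum subgroups of the kinds listed in Lemma~\ref{LemmaSmall}. Note that the circle group is the dual of $\ZZ$.

(i) The Lie algebra of a torus is spanned by the Lie algebras of finitely many circle subgroups. The Lie algebra of $G$ is spanned by those of finitely many maximal tori. Since $G$ is connected, it is generated by finitely many circles.

(ii) Each simple root gives a closed quantum subgroup $SU_{q_i}(2)$ of $K_q$ with $0<q_i<1$. A vector invariant under all of them is invariant under the Chevalley generators of the quantized enveloping algebra, and hence under $K_q$.

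(iii) Combine Theorem~\ref{TheoremChirvasitu} with the generation of $U(n)$ by circles, shown in (i).
\end{proof}

Apart from the duals of tori, including the trivial group, all these discrete quantum groups are genuine. Those in (ii) are not of Kac type if $K$ is nontrivial.

\begin{corollary}\label{CorollaryMinimal}
Let $M$ be a connected manifold and let $G$ be as in Theorem~\ref{TheoremEveryManifold}. Then $\widehat G$ is a quantum subgroup of a discrete quantum group which acts faithfully, smoothly and minimally on $M$.
\end{corollary}
\begin{proof}
Choose finitely many vector fields which span the tangent space at every point, and let $\Lambda$ be the group generated by their flows at times $1$ and $\sqrt2$. A closed $\Lambda$-invariant set is invariant under these flows and hence open. So every $\Lambda$-orbit is dense.

The free product $\Pol(G)*\CC\Lambda$ is the Hopf $*$-algebra of a compact quantum group~\cite{Wang95}. The action of Theorem~\ref{TheoremEveryManifold} and that of $\Lambda$ combine to a smooth minimal action of its dual. Pass to the faithful action of $\widehat{G'}$ given by Lemma~\ref{LemmaImage}. Since $\widehat G$ acts faithfully, inequivalent irreducible representations of $G$ give inequivalent irreducible representations of $G'$. Their matrix coefficients are linearly independent, so the map $\Pol(G)\to\Pol(G')$ is injective.
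\end{proof}

\section{Obstructions to faithful actions}\label{SectionObstructions}

\subsection{Invariant measures}

To reduce linear actions to actions of compact quantum groups we need an invariant measure. We obtain it from a Lipschitz bound which is uniform in the representation.

\begin{proposition}\label{PropositionMeasure}
Let $M\subseteq\RR^N$ be a submanifold with coordinate functions $\iota_1,\ldots,\iota_N$. Let $\widehat G$ act on $M$, where $G$ has at most countably many classes of irreducible representations. Suppose that there is a constant $C$ such that
\begin{equation}\label{EqLipschitz}
\sum_{k=1}^N\|\alpha_U(\iota_k)(x)-\alpha_U(\iota_k)(x')\|^2\leqslant C^2|x-x'|^2
\end{equation}
for all $U$ and all $x,x'\in M$. Then there is an invariant probability measure on $M$ which is equivalent to the volume.
\end{proposition}
\begin{proof}
We first construct a measure which is invariant under the orbit relation. Put $R_U(x):=\{y\mid p_U(x,y)\neq0\}$. If $v\in X_U(x,y)$ is a unit vector, then
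$$\sum_{y'}|y'-y|^2\,\|p_U(x',y')v\|^2=\sum_k\bigl\|\bigl(\alpha_U(\iota_k)(x')-\alpha_U(\iota_k)(x)\bigr)v\bigr\|^2.$$
Therefore
\begin{equation}\label{EqDistance}
\dist\bigl(y,R_U(x')\bigr)\leqslant C|x-x'|\qquad\text{for all }y\in R_U(x).
\end{equation}

Let $B\subset B'$ be concentric open balls in $\RR^N$ with a rational centre and rational radii $\rho$ and $3\rho$. Let $D$ be the set of those $x$ for which each of $R_U(x)\cap B$ and $R_U(x)\cap B'$ consists of one point, and call this point $\varphi(x)$. By~\eqref{EqDistance}, the number of points of $R_U(x)$ in an open set is lower semicontinuous in $x$, so $D$ is a Borel set. For $x,x'\in D$ the point of $R_U(x')$ nearest to $\varphi(x)$ is $\varphi(x')$. Hence $\varphi\colon D\to M$ is $C$-Lipschitz. As $B$ and the irreducible $U$ vary, we obtain countably many such maps, and the union of their graphs is the orbit relation.

Thus the orbit relation is Borel and has countable classes. By the Feldman--Moore theorem~\cite[Theorem 1]{FM}, its classes are the orbits of a countable group $\Lambda$ of Borel automorphisms of $M$. Each $\lambda\in\Lambda$ is $C$-Lipschitz on the members of a countable Borel partition of $M$. The volume is the Hausdorff measure of dimension $d=\dim M$, so $\vol(\lambda E)\leqslant C^d\vol(E)$ for every Borel set $E$.

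Let $w_\lambda\leqslant C^d$ be the density of the measure $E\mapsto\vol(\lambda E)$, and put $\mu:=(\sup_\lambda w_\lambda)\vol$. Then $\vol\leqslant\mu\leqslant C^d\vol$. The measure $\mu$ is the least upper bound of a family of measures permuted by $\Lambda$, so it is $\Lambda$-invariant. We normalize it to have total mass $1$. Its invariance gives the mass transport identity~\cite[Theorem 2]{FM}
\begin{equation}\label{EqTransport}
\int\sum_yc(x,y)\,d\mu(x)=\int\sum_xc(x,y)\,d\mu(y)
\end{equation}
for nonnegative Borel functions $c$ on the orbit relation.

Now fix $U$. By linearity, \eqref{EqTransport} holds for bounded Borel functions which vanish wherever $p_U$ does, because both sums then have at most $\dim H_U$ nonzero terms. The function $p_U$ is Borel, being the pointwise limit of the continuous functions $(x,y)\mapsto\alpha_U(e^{-k|\cdot-y|^2})(x)$ as $k\to\infty$.

Let $\langle\cdot,\cdot\rangle'$ be the inner product from Lemma~\ref{LemmaConjugate}. For a subspace $X\subseteq H_U$ let $\delta(X)$ be the logarithm of the determinant of the Gram matrix of $\langle\cdot,\cdot\rangle'$ in a $\langle\cdot,\cdot\rangle$-orthonormal basis of $X$, with $\delta(0)=0$. Exchanging the two inner products replaces $\delta$ by $-\delta$. Recall Fischer's inequality: the determinant of a positive definite block matrix is at most the product of the determinants of its diagonal blocks, with equality only for block diagonal matrices. Applying it once for each inner product, we get
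$$\sum_y\delta\bigl(X_U(x,y)\bigr)\geqslant\delta(H_U)\ \text{ for all }x,\qquad
\sum_x\delta\bigl(X_U(x,y)\bigr)\leqslant\delta(H_U)\ \text{ for all }y.$$
By~\eqref{EqTransport} the two sums have the same integral. Hence the second inequality is an equality for almost all $y$. For these $y$ the decomposition $H_U=\bigoplus_xX_U(x,y)$ is orthogonal for the original inner product as well, that is, $\sum_xp_U(x,y)=1$. Using~\eqref{EqTransport} again, we find
$$\int\alpha_U(f)\,d\mu=\int f(y)\sum_xp_U(x,y)\,d\mu(y)=\int f\,d\mu\cdot1$$
for all $f\in C(M)$. Thus $\mu$ is invariant.
\end{proof}

\subsection{Linear actions}

\begin{definition}
An action on a manifold $M$ is \textit{linear} if some finite dimensional $\Pol(G)$-submodule $V\subseteq C^\infty(M)$ contains the coordinates $\iota_1,\ldots,\iota_N$ of a smooth embedding $M\to\RR^N$.
\end{definition}

We need the rigidity theorem for compact quantum groups in the following form.

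\begin{theorem}[Goswami~\cite{Goswami}]\label{TheoremGoswami}
Let $M$ be a connected manifold and let $Q$ be the $C^*$-algebra of a compact quantum group. Let $\alpha\colon C(M)\to C(M)\ot Q$ be a coaction such that the elements $\alpha(f)(x)$ generate $Q$. Suppose that $\alpha(C^\infty(M))\subseteq C^\infty(M,Q)$ and that $\alpha(C^\infty(M))(1\ot Q)$ spans a dense subspace of the Fr\'echet space $C^\infty(M,Q)$. Then $Q$ is commutative.
\end{theorem}

\begin{theorem}\label{TheoremLinear}
A discrete quantum group which has a faithful linear action on a connected manifold is a group.
\end{theorem}
\begin{proof}
We must show that every irreducible representation of $G$ is one dimensional. By Lemma~\ref{LemmaFaithful}, the restriction of a faithful action to a Hopf $*$-subalgebra is faithful. So we may assume that $\Pol(G)$ is generated as a $*$-algebra by the coefficients of one representation. Then $G$ has at most countably many classes of irreducible representations. The complex conjugate of a submodule is a submodule by~\eqref{EqAction}, so we may also assume that $V$ is closed under conjugation. We identify $M$ with its image in $\RR^N$.

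Since $V$ is finite dimensional, there are points $z_1,\ldots,z_r\in M$ and functions $g_1,\ldots,g_r\in V$ such that $f=\sum_lf(z_l)g_l$ for all $f\in V$. The entries of $\alpha_U(\iota_k)$ lie in $V$, and hence
$$\|\alpha_U(\iota_k)(x)-\alpha_U(\iota_k)(x')\|\leqslant\|\iota_k\|_\infty\sum_l|g_l(x)-g_l(x')|.$$
The smooth functions $g_l$ are Lipschitz on $M$, so~\eqref{EqLipschitz} holds. Let $\mu$ be the invariant measure given by Proposition~\ref{PropositionMeasure}.

Choose a basis $f_1,\ldots,f_r$ of $V$ which consists of real functions and is orthonormal in $L^2(\mu)$. Write $\alpha_U(f_l)=\sum_kf_k\ot a^U_{kl}$. The operators $a^U_{kl}$ are self-adjoint. Integrating $\alpha_U(f_lf_m)$ gives $\sum_ka^U_{kl}a^U_{km}=\delta_{lm}$. Thus $(a^U_{kl})$ is an isometry of the finite dimensional space $\CC^r\ot H_U$, and so it is unitary. We obtain a unitary matrix $(a_{kl})$ with self-adjoint entries in $\ell^\infty(\widehat G)$. The module axiom gives $a^{U\ot W}_{kl}=\sum_ma^U_{km}\ot a^W_{ml}$, which means that the comultiplication of $\ell^\infty(\widehat G)$ sends $a_{kl}$ to $\sum_ma_{km}\ot a_{ml}$. Therefore the $C^*$-algebra $Q$ generated by the $a_{kl}$ is a compact matrix quantum group.

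The unital algebra $\mathcal A$ generated by $V$ is dense both in $C(M)$ and in $C^\infty(M)$. Hence $\alpha$ maps $C(M)$ to $C(M)\ot Q$, and the elements $\alpha(f)(x)$ generate $Q$. We check the remaining hypotheses of Theorem~\ref{TheoremGoswami}. Every $f\in C^\infty(M)$ has the form $f(x)=\int F(t)e^{i\langle t,x\rangle}dt$ for a Schwartz function $F$ on $\RR^N$, and then
$$\alpha(f)=\int F(t)\exp\Bigl(i\sum_kt_k\alpha(\iota_k)\Bigr)dt.$$
The functions $\alpha(\iota_k)\in C^\infty(M,Q)$ are self-adjoint, so the derivatives of the exponential along $M$ grow at most polynomially in $t$. Thus $\alpha(f)\in C^\infty(M,Q)$.

Next, $f_l\ot1=\sum_m\alpha(f_m)(1\ot a_{lm})$. The functions $f$ for which $f\ot 1$ lies in the span of $\alpha(\mathcal A)(1\ot Q)$ form an algebra. So this span contains the algebraic tensor product $\mathcal A\ot Q$, which is dense in $C^\infty(M,Q)$.

By Theorem~\ref{TheoremGoswami} the algebra $Q$ is commutative. Since the action is faithful, $Q$ is weakly dense in $\ell^\infty(\widehat G)$, which is therefore commutative too.
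\end{proof}

For the unit circle and the space $V$ spanned by $z$ and $\bar z$ we recover the theorem of Goswami and Samadder~\cite{GS}.

\subsection{Duals of compact Lie groups}

Theorem~\ref{TheoremEveryManifold} covers the connected compact Lie groups. For disconnected ones there is an obstruction, which we now determine. We denote the identity component of a Lie group $K$ by $K^0$.

\begin{theorem}\label{TheoremLie}
Let $K$ be a compact Lie group. Then $\widehat K$ has a faithful smooth action on some connected manifold if and only if $K=K^0A$ for an abelian subgroup $A$ of $K$.
\end{theorem}
\begin{proof}
Suppose that $\widehat K$ acts faithfully and smoothly on a connected manifold $M$. The restriction of the action to the finite dimensional Hopf subalgebra $\Pol(K/K^0)$ is faithful and linear. By Theorem~\ref{TheoremLinear} the group $K/K^0$ is abelian. Its character group acts faithfully on $M$ by diffeomorphisms. A nontrivial diffeomorphism of finite order of a connected manifold has a nowhere dense set of fixed points, so some $x\in M$ is moved by every nontrivial character of $K/K^0$.

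Let $\mathcal C(U,W)$ be the space of linear maps $T\colon H_U\to H_W$ such that $Tp_U(x,y)=p_W(x,y)T$ for this $x$ and all $y$. These spaces contain the intertwiners of $K$ and are closed under composition and adjoints. By~\eqref{EqTensor} they are closed under $T\mapsto T\ot\id$. As the flips are intertwiners of $K$, they are closed under $T\mapsto\id\ot T$ as well. By the Tannaka--Krein theorem they are the intertwiner spaces of a closed subgroup $A\subseteq K$.

The operators $U(a)$, $a\in A$, lie in the commutant of $\mathcal C(U,U)$, which is the commutative algebra spanned by the $p_U(x,y)$. Taking $U$ faithful, we see that $A$ is abelian. If a character $\chi$ of $K/K^0$ is trivial on $A$, then $\mathcal C(1,\chi)\neq0$. Hence $\chi$ fixes $x$, and so $\chi$ is trivial. Therefore $A$ maps onto $K/K^0$.

Conversely, let $K=K^0A$ with $A$ abelian. We may assume that $A$ is a maximal abelian subgroup, and in particular closed. Its character group $\widehat A$ is finitely generated, so it embeds as an abstract group into a torus $\TT^d$, $d\geqslant1$. For $h\in\Pol(K)$ write $h(gag^{-1})=\sum_{\chi\in\widehat A}h_\chi(g)\chi(a)$, where $g\in K^0$ and $a\in A$. Only finitely many of the smooth functions $h_\chi$ are nonzero. On $M:=K^0\times\TT^d$ put
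$$(hf)(g,z):=\sum_{\chi\in\widehat A}h_\chi(g)\,f(g,\chi z).$$
For fixed $g$ this is the translation action of $\widehat A$ composed with a homomorphism of Hopf $*$-algebras $\Pol(K)\to\Pol(A)=\CC\widehat A$. So we have a smooth action of $\widehat K$. Since $\widehat A$ acts freely on $\TT^d$, the space $\Fix_\alpha(U)$ consists of the vectors invariant under the closed subgroup $N$ generated by all $gAg^{-1}$, $g\in K^0$.

It remains to prove that $N=K$. The subgroup $N$ is normalized by $K^0$ and by $A$, so it is normal. Write the Lie algebra of $K$ as $\mathfrak n\oplus\mathfrak m$, where $\mathfrak n$ is the Lie algebra of $N$ and $\mathfrak m$ is $K$-invariant. The group $N$ acts trivially on the Lie algebra of $K/N$, and hence on $\mathfrak m$. For $Y\in\mathfrak m$ the group $\exp(\RR Y)$ thus commutes with $A$, and by maximality it lies in $A\subseteq N$. Hence $\mathfrak m=0$ and $N\supseteq K^0A=K$. By Lemma~\ref{LemmaFaithful} the action is faithful.
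\end{proof}

\begin{example}
If $K/K^0$ is cyclic, the condition of Theorem~\ref{TheoremLie} holds. This applies, for instance, to the orthogonal groups $O(n)$.
\end{example}

\begin{example}
Let $K\subset U(2)$ be generated by the scalar matrices and the quaternion group of order $8$. Then $K/K^0\cong\ZZ_2\times\ZZ_2$, so every finite quantum subgroup of $\widehat K$ is a group. However, elements of two different nonidentity components of $K$ anticommute. No abelian subgroup meets every component, and $\widehat K$ has no faithful smooth action on any connected manifold.
\end{example}

\end{document}
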